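# Convergence and non-convergence of Achlioptas processes beyond the susceptibility blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riordan and Warnke proved that a merging, well-behaved rule has a deterministic scaling limit, provided that an infinite system of differential equations has a unique solution. We remove this proviso for a class of unbounded size rules. The class contains the reverse product rule, and the product and sum rules mixed with an arbitrarily small proportion of Erdős–Rényi steps. We show that the proviso cannot be removed in general. We also prove, for the product rule itself, their conjecture that the susceptibility blows up exactly at the percolation threshold, and we disprove it for general size rules.

## 1. Introduction

An *$\ell$-vertex size rule* starts from the empty graph on $n$ vertices. At each step it is offered independent uniform vertices $v_1,\dots,v_\ell$. It sees the sizes $c=(c_1,\dots,c_\ell)$ of their components and adds at least one edge between them. Time $t$ means step $\lfloor tn\rfloor$.

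Let $N_k(t)$ be the number of vertices in components of size $k$, and let $L_1(t)$ be the largest component size. The rule is *locally convergent* if every $N_k(t)/n$ has a deterministic limit in probability. It is *globally convergent* if $L_1(t)/n\to\rho(t)$ in probability at the continuity points of some increasing function $\rho$.

Let $t_b$ be the supremum of the times at which the susceptibility $\sum_k kN_k/n$ is bounded in probability. Let $t_c\ge t_b$ be the supremum of the times at which $L_1/n\to0$ in probability. We write whp for "with probability tending to 1", and put $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$.

A rule is *merging* if any two components of size at least $\varepsilon n$ are joined in the next step with probability at least $\varepsilon^\ell$. A size rule is *well behaved* if there is a function $G$ with the following property. Suppose that some offered vertices lie in one component of size greater than $G(S)$, and the others lie in distinct components of size at most $S$. Then, for $k\le S$, the expected change in $N_k$ does not depend on the large size, which is recorded as $\infty$.

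Write $d_k(c)$ for the expected change in $N_k$ when the finite entries of $c$ come from distinct components. The associated system is

$$\mu_k'=\sum_{c\in\bar{\mathbb N}^\ell}d_k(c)\prod_{a=1}^\ell\mu_{c_a},\qquad \mu_k\ge0,\qquad \mu_\infty:=1-\sum_{k\in\mathbb N}\mu_k\ge0,\qquad \mu_1(0)=1. \tag{1}$$

### Previous results

**Theorem RW** ([4], Theorem 1 and Remarks 2, 3). *For a merging, well-behaved rule, (1) has a solution. If the solution is unique on an interval starting at $0$, then on that interval $N_k/n\to\mu_k$ and $L_1/n\to\mu_\infty$ in probability, and $\mu_\infty$ is continuous.*

Uniqueness is immediate when (1) reduces to closed finite subsystems. This covers bounded-size rules [1, 5, 6] and some others [4].

For arbitrary size rules, Riordan and Warnke [3] proved convergence up to $t_b$. The limiting size distribution has exponential tails before $t_b$, and its mean diverges at $t_b$. They conjectured that $t_b=t_c$ for every $\ell$-vertex size rule [3, Conjecture 1], and proved this for a class containing the bounded-size rules and the reverse product rule. The examples of non-convergence proposed in [2] are not merging.

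For coagulation equations, uniqueness after gelation is known for the multiplicative kernel [8] and for "eventually conservative" kernels [9]. The kernels below depend on the whole solution, and are multiplicative only asymptotically.

### New results

Call a merging size rule *admissible* if the following two conditions hold.

- It adds exactly one edge, choosing $v_av_b$ with probability $\pi_{ab}(c)=\pi_{ba}(c)$.
- The function $\pi$ extends to $\bar{\mathbb N}^\ell$ so that, for some function $G$, if the entries of $c$ exceeding $S$ share a value greater than $G(S)$, then replacing them by $\infty$ does not change $\pi(c)$.

Admissible rules are well behaved. For $i,j\in\bar{\mathbb N}$ and $\xi\in\bar{\mathbb N}^{\ell-2}$ put

$$A(i,j;\xi)=\sum_{a\ne b}\pi_{ab}(c^{ab}),$$

where $c^{ab}$ has $i$ in position $a$, $j$ in position $b$, and $\xi$ in the remaining positions. Then $A$ is symmetric in $i,j$, and $0\le A\le\ell^2$.

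By Lemma 2 below, all solutions of (1) agree up to the time $\tau$ at which their mean diverges. Call $k\in\mathbb N$ *attainable* if $\mu_k(\tau)>0$. The size $1$ is always attainable.

An admissible rule is *tame* if:

- **(T1)** for each $j\in\mathbb N$, we have $\sup_\xi\sum_{i\in\mathbb N}|A(i+1,j;\xi)-A(i,j;\xi)|<\infty$;
- **(T2)** for each $\xi\in\mathbb N^{\ell-2}$, $A(i,j;\xi)$ has a limit $A_*(\xi)$ as $\min(i,j)\to\infty$;
- **(T3)** $A_*(\xi)>0$ and $A(\infty,1;\xi')>0$ for some $\xi,\xi'$ with attainable entries.

**Theorem A.** *For every tame rule, (1) has a unique solution on $[0,\infty)$. The rule is therefore locally and globally convergent, with continuous limit $\rho=\mu_\infty$. Moreover $\rho=0$ on $[0,\tau]$, and $\rho(\tau+s)=s^{1+o(1)}$ as $s\downarrow0$.*

For example, the *product rule* adds whichever of $v_1v_2$ and $v_3v_4$ has the smaller product of sizes. Ties are broken at random or in favour of the first edge. Here

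$$A(i,j;k,l)=4\cdot\mathbf 1_{ij<kl}+2\cdot\mathbf 1_{ij=kl}.$$

The *sum rule* uses sums instead, and the *reverse* rules choose the larger value. For all four rules $A$ is monotone in $i$, and (T1) and (T2) hold. The two reverse rules are tame.

Any admissible rule satisfying (T1) and (T2) becomes tame if, with a fixed probability $\varepsilon>0$, each step simply adds $v_1v_2$. Indeed, then $A\ge2\varepsilon$. So **the product and sum rules with any positive amount of noise converge at all times**.

For the product rule without noise we prove the following.

**Theorem B.** *For the product rule, $t_b=t_c$. More precisely, for each $t>t_b$ there is $\alpha>0$ such that $L_1(t)\ge\alpha n$ whp. If (1) has a unique solution on $[0,t_c+\varepsilon]$ for some $\varepsilon>0$, then it has a unique solution on $[0,\infty)$.*

Finally, the uniqueness hypothesis cannot simply be deleted from Theorem RW.

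**Theorem C.** *For some $\ell$ there are deterministic, merging, well-behaved $\ell$-vertex size rules $\mathcal R_0$ and $\mathcal R$, independent of $n$, with the following properties.*

1. *The rule $\mathcal R_0$ has $t_b<t_c$. So Conjecture 1 of [3] is false.*
2. *For $\mathcal R$ there is $\varepsilon>0$ such that, for all $t$ in a nontrivial interval and all large $n$, each of the events $L_1(t)\ge\varepsilon n$ and $L_1(t)\le n^{1-\varepsilon}$ has probability at least $\varepsilon$. The rule is neither locally nor globally convergent, and (1) has more than one solution.*

We do not settle convergence of the noiseless product rule after $t_c$. The rules in Theorem C have large $\ell$ and may add several edges per step.

## 2. General estimates

In Sections 2–4 the rule is admissible. Constants $C,c>0$ may depend on the rule and may change from line to line.

Given a solution $\mu$, let $X_t$ have law $\mu(t)$ on $\bar{\mathbb N}$, and write $g=\mu_\infty$. Put

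$$a(i,j)=\mathbb E A(i,j;\Xi),\qquad r(i,j)=a(i,j)\mu_j,$$

where $\Xi$ has independent entries with law $\mu(t)$. A subscript indicates the solution when necessary. By the symmetry of $a$, system (1) reads

$$\mu_k'=\sum_{i+j=k}i\mu_i\,r(i,j)-k\mu_k\sum_{j\in\bar{\mathbb N}}r(k,j). \tag{2}$$

In particular $\mu_k'\ge-\ell^2k\mu_k$. If $f-f(\infty)$ has finite support or decays exponentially, then

$$\frac d{dt}\mathbb Ef(X_t)=\sum_{i\in\mathbb N}i\mu_i\sum_{j\in\bar{\mathbb N}}r(i,j)\bigl(f(i+j)-f(i)\bigr). \tag{3}$$

So $X_t$ is stochastically increasing and $g$ is nondecreasing. Identity (3) also holds for $f$ of polynomial growth while all moments are locally bounded. Differential inequalities below hold almost everywhere, for locally absolutely continuous functions.

Let $\nu$ be a second solution. Put $\delta=\nu-\mu$, $\|\delta\|=\sum_{k\in\mathbb N}|\delta_k|$ and $e=r_\nu-r_\mu$. Then $|a_\nu-a_\mu|\le C\|\delta\|$ and $\sum_{j\in\bar{\mathbb N}}|e(i,j)|\le C\|\delta\|$. Subtracting the equations gives

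$$|\delta_k|'\le\sum_{i+j=k}i|\delta_i|r_\nu(i,j)-k|\delta_k|\sum_{j\in\bar{\mathbb N}}r_\nu(k,j)+|F_k|, \tag{4}$$

where

$$F_k=\sum_{i+j=k}i\mu_ie(i,j)-k\mu_k\sum_{j\in\bar{\mathbb N}}e(k,j).$$

The first lemma is analogous to the second-moment uniqueness criterion for Smoluchowski's equation [7].

**Lemma 1.** *If $\mu(t_0)=\nu(t_0)$ and $\int_{t_0}^T\sum_{k\in\mathbb N}k\mu_k\,dt<\infty$, then $\mu=\nu$ on $[t_0,T]$.*

*Proof.* Sum (4) over $k\le L$. The first two terms together contribute at most $0$. Integrating and letting $L\to\infty$ gives

$$\|\delta(t)\|\le C\int_{t_0}^t\|\delta\|\sum_k k\mu_k.$$

Apply Gronwall's inequality. ∎

**Lemma 2.** *There is $\tau\in(0,1]$ such that all solutions agree on $[0,\tau]$, all moments of $X_t$ are locally bounded on $[0,\tau)$, $\mathbb EX_t\to\infty$ as $t\uparrow\tau$, and $g(\tau)=0$. Moreover, any solution with $g=0$ on $[0,T)$ satisfies*

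$$\mathbb P(X_t\ge k)^{\ell-1}\le\frac{C}{k(T-t)}\qquad(t<T,\ k>0). \tag{5}$$

*Proof.* Fix a solution. For integers $p\ge1$, (3) gives

$$\frac d{dt}\mathbb E(X\wedge L)^p\le C_p\,\mathbb E(X\wedge L)\,\mathbb E(X\wedge L)^p.$$

By the case $p=1$, if $\mathbb EX_t\le M$ then the mean stays finite for a further time $c/M$. Hence $\tau=\sup\{t:\mathbb EX_t<\infty\}$ is positive, and the mean diverges at $\tau$ if $\tau$ is finite. The cases $p>1$ bound the higher moments before $\tau$. By Lemma 1 and continuity, all solutions agree up to and including $\tau$.

Suppose $g=0$ on $[0,T)$. Let $(I,J)$ be the sizes at the ends of the selected edge when the offered sizes are independent with law $\mu(t)$. Since $\sum_k|\mu_k'|/k\le C$, every bounded $\varphi$ satisfies

$$\frac d{dt}\sum_k\varphi(k)\frac{\mu_k}k=\mathbb E\bigl[\varphi(I+J)-\varphi(I)-\varphi(J)\bigr].$$

Taking $\varphi=1$ shows $T\le1$, so $\tau\le1$. Now take $\varphi(i)=i\wedge k$. The function $y_k(t)=\mathbb E(1-k/X_t)^+$ is continuous, and on $[0,T)$ it satisfies

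$$k\,y_k^\ell\le k\,\mathbb P(X\ge k)^\ell\le y_k'\le k.$$

Thus $y_k(t)^{\ell-1}\le1/(k(T-t))$. Since $\mathbb P(X\ge2k)\le2y_k$, this proves (5).

For $g(\tau)=0$ we follow the continuity argument of [1]. Suppose $g(\tau)=\gamma>0$, and put $t_k=\tau-\gamma/(2k)$ for large $k$. Then $\mathbb P(X_{t_k}\ge k)\ge y_k(t_k)\ge\gamma/2$. By (5), there is $R$ independent of $k$ such that $\mathbb P(X_{t_k}\ge Rk)\le\gamma/4$. Since $\mu_i'\ge-\ell^2i\mu_i$, we obtain

$$\mathbb P(k\le X_\tau<Rk)\ge\tfrac\gamma4e^{-\ell^2R\gamma/2}$$

for all large $k$. This is impossible. ∎

**Lemma 3.** *Suppose $g_\mu(t_0)>0$. Suppose also that for each $T$ there are $c_0>0$ and $k_0$ such that $a_\mu(k,\infty)\ge c_0$ for $k\ge k_0$ on $[t_0,T]$. Then any solution that equals $\mu$ at $t_0$ equals $\mu$ afterwards.*

*Proof.* By (3),

$$\frac d{dt}\mathbb P(X>L)\ge g(t_0)\,c_0\sum_{k_0\le k\le L}k\mu_k.$$

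Integrate, let $L\to\infty$, and apply Lemma 1. ∎

## 3. The product rule: proof of Theorem B

The results of [3] quoted above, together with Theorem RW on $[0,\tau]$, identify $\tau$ with $t_b$. We claim that

$$\sup_{t<\tau,\ k\ge1}k\,\mathbb P(X_t\ge k)^3=\infty. \tag{6}$$

Suppose instead that $\mathbb P(X_t\ge x)\le Cx^{-1/3}$ for all $t<\tau$ and $x>0$. Let $X'$ be an independent copy of $X$. Splitting into dyadic ranges gives, for $u,i\ge1$,

$$\mathbb P(XX'\ge u)\le Cu^{-1/3}\log(2u),\qquad\sum_{j\le i}j^{2/3}\mu_j\le Ci^{1/3}.$$

Since $a(i,j)\le4\,\mathbb P(XX'\ge ij)$, it follows that

$$\sum_{j\le i}j\mu_ja(i,j)\le C(1+\log i).$$

Symmetrising (3), we obtain, uniformly in $p\in[1,2]$ and $t<\tau$,

$$\begin{aligned}\frac d{dt}\mathbb EX^p&=\frac12\sum_{i,j}a(i,j)\mu_i\mu_j\bigl((i+j)^{p+1}-i^{p+1}-j^{p+1}\bigr)\\&\le12\sum_{j\le i}a(i,j)\mu_i\mu_j\,i^pj\ \le\ C_1\,\mathbb E\bigl[X^p(1+\log X)\bigr].\end{aligned}$$

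Put $t_0=\max(0,\tau-1/C_1)$ and $p(t)=2-C_1(t-t_0)$, so that $p(t)\in[1,2]$ on $[t_0,\tau)$. Differentiating the exponent cancels the logarithm, and so

$$\frac d{dt}\mathbb EX_t^{p(t)}\le C_1\mathbb EX_t^{p(t)}.$$

Hence $\mathbb EX_t$ stays bounded as $t\uparrow\tau$, contrary to Lemma 2. This proves (6).

Now fix $T>\tau$. By (6), we can choose $t<\tau$ and $k$ so that $\alpha=\frac12\mathbb P(X_t\ge k)$ satisfies $4/(\alpha^3k)<T-\tau$. By Theorem RW, whp at least $\alpha n$ vertices lie in components of size at least $k$ at time $t$. Lemma 4 of [1] states that, for fixed $\alpha$ and $k$, whp this forces a component larger than $\alpha n/\ell^2$ within $\lceil4n/(\alpha^{\ell-1}k)\rceil$ further steps. Thus $L_1(T)>\alpha n/16$ whp, and $t_c=t_b$.

By (5) and (6), every solution has $g(T)>0$ for every $T>\tau$. Also $a(k,\infty)\ge g^2A(k,\infty;\infty,\infty)=4g^2$. Lemma 3 now gives the last assertion. ∎

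## 4. Crossing the critical point: proof of Theorem A

Fix two solutions $\mu$ and $\nu$. The main task is to show that they agree slightly beyond $\tau$, where Lemma 1 does not apply. We shall use an exponentially weighted norm whose weight is removed gradually.

Let $\Xi$ have independent entries with law $\mu(\tau)$, and define

$$\kappa=\mathbb EA_*(\Xi),\qquad\lambda_j=\mu_j(\tau)\,\mathbb EA(\infty,j;\Xi).$$

By (T3), $\kappa>0$ and $\lambda_1>0$.

Since $g(\tau)=0$, Scheffé's lemma shows that both solutions tend to $\mu(\tau)$ in $\ell^1(\bar{\mathbb N})$ as $t\to\tau$. By (T2) and admissibility, for each $\eta>0$ there are therefore integers $J\le J'$ such that both solutions satisfy the following in a neighbourhood of $\tau$:

$$|a(i,j)-\kappa|\le\eta\quad(J<i<\infty,\ J<j\le\infty),\qquad\mathbb P(X>J)\le\eta, \tag{7}$$

$$\sum_{j\le J}|r(i,j)-\lambda_j|\le\eta\quad(J'<i<\infty). \tag{8}$$

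Constants written $C_\eta$ may depend on $\eta$. Plain constants do not.

### Step 1. Moments just before $\tau$

Let $M_p=\mathbb EX_t^p$. Each $M_p$ with $p\ge1$ diverges as $t\uparrow\tau$. So (7) gives $\sum_{i,j}a(i,j)i^pj^q\mu_i\mu_j=(\kappa+o(1))M_pM_q$ for $p,q\ge1$. By (3),

$$M_1'\sim\kappa M_1^2,\qquad M_2'\sim3\kappa M_1M_2,\qquad M_3'\sim\kappa(4M_1M_3+3M_2^2).$$

In particular $M_1(\tau-s)\sim1/(\kappa s)$. The ratio $R=M_1M_3/M_2^2\ge1$ satisfies

$$(\log R)'=\kappa M_1\bigl(3/R-1+o(1)\bigr).$$

So $R\le R_0$ near $\tau$, for some constant $R_0\ge1$.

Put $m(s)=(M_1^2/M_2)(\tau-s)$. Then $s\,m'(s)/m(s)\to1$. Consequently

$$m(s)=s^{1+o(1)},\qquad m(bs)/m(s)\to b\quad\text{for each fixed }b>0. \tag{9}$$

### Step 2. The order of growth of $g$

We adapt the method of characteristics used for the multiplicative kernel (see [8]). For $z>0$ put

$$w(z,t)=\mathbb E(1-e^{-zX_t}),\qquad\chi(z,t)=\partial_zw=\sum_{k\in\mathbb N}k\mu_ke^{-zk}.$$

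The function $w$ is nondecreasing in both variables and concave in $z$. Also $w(0+,t)=g(t)$ and $z\chi\le w$. By (3),

$$\partial_tw=\sum_{i\in\mathbb N}i\mu_ie^{-zi}\sum_{j\in\bar{\mathbb N}}a(i,j)\mu_j(1-e^{-zj}).$$

The terms with $i\le J$ total at most $CJw$. Those with $j\le J$ total at most $CJz\chi\le CJw$. Hence, near $\tau$,

$$|\partial_tw-\kappa\chi w|\le\eta\chi w+C_\eta w. \tag{10}$$

Let $\theta=1/R_0$ and $t_0=\tau-s$. Put $z_0=\theta M_1/M_2$, evaluated at $t_0$, and $w_0=w(z_0,t_0)$. The inequalities $x-x^2/2\le1-e^{-x}\le x-x^2/2+x^3/6$ give

$$\tfrac12\theta m(s)\le w_0\le(1-\theta/3)\,\theta m(s).$$

Also $z_0\sim\kappa s\,\theta m(s)$.

Consider the two lines

$$z_\pm(t)=z_0-(\kappa\pm\eta)(1\pm\eta)w_0(t-t_0).$$

Each reaches $0$ after time $O(s)$. Along $z_+$, (10) gives $dw/dt\le C_\eta w$ as long as $w\le(1+\eta)w_0$. Along $z_-$, it gives $dw/dt\ge-C_\eta w$ as long as $w\ge(1-\eta)w_0$. For small $s$, these bounds on $w$ therefore persist until the respective line reaches $0$.

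Fix $\eta$ small in terms of $\theta$ and $\kappa$. Then $z_+$ is still positive at $\tau+\theta s/4$, while $z_-$ reaches $0$ before $\tau+2s$. It follows that $g(\tau+\theta s/4)\le2w_0$ and $g(\tau+2s)\ge w_0/2$. By (9), both solutions satisfy

$$c\,m(s)\le g(\tau+s)\le C\,m(s)\qquad\text{for small }s. \tag{11}$$

### Step 3. The weight

For small $s$ and $t\in[\tau,\tau+s]$, define

$$z(t)=\frac\kappa4\int_t^{\tau+s}\min(g_\mu,g_\nu),\qquad\|x\|_z=\sum_{k\ge1}e^{-z(t)k}|x_k|,\qquad\hat\chi(t)=\chi_\mu(z(t),t).$$

Both $z$ and $z'$ tend uniformly to $0$ as $s\to0$. All time integrals in the rest of this section are over $[\tau,\tau+s]$.

By (9) and (11), $z(\tau)\ge c\,s\,m(s)\ge c'z_0$. Concavity and monotonicity of $w$ then give $w(z(\tau),\tau)\ge c\,m(s)$.

Apply (10) to $\mu$ with $\eta=\kappa/2$, and use $|z'|\le\kappa w/4$. This yields

$$\frac d{dt}\log w(z(t),t)\ge\frac\kappa4\hat\chi-C.$$

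As $t\uparrow\tau+s$, the upper limit of $w(z(t),t)$ is at most $g_\mu(\tau+s)\le Cm(s)$. Therefore

$$\int\hat\chi\,dt\le C_0, \tag{12}$$

with $C_0$ independent of $s$.

### Step 4. Smoothing

Set $\mu_0=0$ and

$$V(t)=\sum_{k\ge1}e^{-z(t)k}\,|k\mu_k-(k-1)\mu_{k-1}|.$$

We prove that

$$\int V\,dt\to0\qquad\text{as }s\to0. \tag{13}$$

The reason is that large components absorb isolated vertices rapidly, which smooths their size distribution.

Sequences are indexed by $k\ge0$. Let $\mathbf e_j$ be the unit mass at $j$, and let $(\mathsf Kx)_k=kx_k$. We use the two identities

$$\|q*x\|_z\le\|q\|_1\|x\|_z\quad(x_0=0),\qquad\mathsf K(q*x)=q*\mathsf Kx+(\mathsf Kq)*x.$$

Fix $T,\eta>0$ and put $\Lambda=\sum_{j\le J}\lambda_j(\mathbf e_j-\mathbf e_0)$. By (2), (7) and (8),

$$\mu'=\Lambda*\mathsf K\mu+E,\qquad\|E\|_z\le C\eta\hat\chi+C_\eta.$$

Let $p_u$ be the convolution exponential of $u\Lambda$. This is a compound Poisson law with finite mean. Put $q_u=(\mathbf e_0-\mathbf e_1)*p_u$, so that $\|q_u\|_1\le2$. The law $p_T$ has $\mathrm{Poisson}(\lambda_1T)$ as a convolution factor. By unimodality of the Poisson law,

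$$\|q_T\|_1\le\epsilon(T):=2\max_i\mathbb P(\mathrm{Poisson}(\lambda_1T)=i).$$

The bound $\epsilon(T)$ does not depend on $\eta$, and it tends to $0$ as $T\to\infty$.

For $0\le u\le T$ let $y^u(t)=q_u*\mu(t)$. Then $\partial_uy^u=q_u*\Lambda*\mu$, and so

$$\partial_ty^u_k=k\,\partial_uy^u_k+R^u_k,\qquad R^u=q_u*E-\bigl(\mathsf K(q_u*\Lambda)\bigr)*\mu.$$

We have the bounds

$$\|R^u\|_z\le C\eta\hat\chi+C_{\eta,T},\qquad\|\mathsf Ky^u\|_z\le\|q_u\|_1\hat\chi+C_{\eta,T}.$$

Each $y_k^u(t)$ is Lipschitz in $(u,t)$. Hence, almost everywhere,

$$\partial_t\bigl(e^{-zk}|y_k^u|\bigr)\le e^{-zk}\bigl(k\,\partial_u|y_k^u|+|R_k^u|+|z'|\,k|y_k^u|\bigr).$$

Integrate over $u$ and $t$, and then sum over $k$. The resulting sums converge by (12). With $H(t)=\int_0^T\|y^u(t)\|_z\,du$, we obtain

$$\int\|\mathsf Ky^0\|_z\,dt\le H(\tau)-H(\tau+s)+\int\|\mathsf Ky^T\|_z\,dt+\int\!\!\int_0^T\bigl(\|R^u\|_z+|z'|\,\|\mathsf Ky^u\|_z\bigr)\,du\,dt.$$

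As $s\to0$, both $H(\tau)$ and $H(\tau+s)$ tend to $\int_0^T\|q_u*\mu(\tau)\|_1\,du$. Also $V\le\|\mathsf Ky^0\|_z+1$. So (12) gives

$$\limsup_{s\to0}\int V\,dt\le C_0\bigl(\epsilon(T)+CT\eta\bigr).$$

Let $\eta\to0$ and then $T\to\infty$. This proves (13).

### Step 5. Contraction

Let $U(t)=\|\delta(t)\|_z$ and $D=D(s)=\sup_{[\tau,\tau+s]}\|\delta\|$. Fix $\eta\le\kappa/2$. For $t<\tau+s$ we have $z(t)>0$, and (4) gives

$$U'\le\sum_{i\in\mathbb N}i|\delta_i|e^{-zi}\Bigl(|z'|-\sum_{j\in\bar{\mathbb N}}r_\nu(i,j)(1-e^{-zj})\Bigr)+\|F\|_z.$$

For $i>J$ we have $r_\nu(i,\infty)\ge\kappa g_\nu/2\ge|z'|$. So the first sum is at most $C_\eta D$. We split $F$ according to the value of $j$.

*Terms with $j\le J$.* For fixed $j$, the contribution to $F_k$ is $f_{k-j}-f_k$, where $f_i=i\mu_ie(i,j)$ for $i\ge1$ and $f_i=0$ otherwise. We have

$$e(i,j)=\sum_\xi A(i,j;\xi)\Bigl(\nu_j\prod_b\nu_{\xi_b}-\mu_j\prod_b\mu_{\xi_b}\Bigr).$$

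By (T1), therefore,

$$\sup_i|e(i,j)|+\sum_i|e(i+1,j)-e(i,j)|\le C_\eta D.$$

Telescoping shows that $\sup_ke^{-zk}k\mu_k\le V$. The product formula for differences now gives $\sum_ke^{-zk}|f_k-f_{k-1}|\le C_\eta DV$. A shift by $j$ costs at most $j$ times as much. So these terms contribute at most $C_\eta DV$ to $\|F\|_z$.

*Gain terms with $j>J$.* Write

$$e(i,j)=\delta_ja_\nu(i,j)+\mu_j(a_\nu-a_\mu)(i,j).$$

By (7), these terms contribute at most $C\hat\chi(U+\eta D)$.

*Loss terms with $J<j\le\infty$.* Those with $k\le J$ contribute at most $C_\eta D$. For $k>J$, use (7) and $\sum_{j\in\bar{\mathbb N}}\delta_j=0$. For small $s$ this gives

$$\Bigl|\sum_{J<j\le\infty}e(k,j)\Bigr|\le\kappa\Bigl|\sum_{j\le J}\delta_j\Bigr|+C\eta D\le2\kappa U+C\eta D.$$

Altogether,

$$U'\le C\hat\chi U+D\bigl(C\eta\hat\chi+C_\eta V+C_\eta\bigr),\qquad U(\tau)=0.$$

Gronwall's inequality, (12), (13) and Fatou's lemma give

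$$\|\delta(\tau+s)\|\le e^{CC_0}\bigl(CC_0\eta+o(1)\bigr)D(s)\qquad(s\to0).$$

Choose $\eta$ small. Then there is $s_0>0$ such that $\|\delta(\tau+s)\|\le D(s)/2$ for all $s\le s_0$. Taking the supremum over $s\le s_0$ shows that $D(s_0)=0$.

### Step 6. Conclusion

By (11), $g(\tau+s_0)>0$. Take $\xi$ as in (T3). Since $\mu_k'\ge-\ell^2k\mu_k$, each $\mu_{\xi_b}$ is bounded away from $0$ on every interval $[\tau,T]$. Also $A(k,\infty;\xi)\to A_*(\xi)>0$ as $k\to\infty$. So Lemma 3 applies, and $\mu=\nu$ on $[0,\infty)$.

Theorem RW gives convergence and continuity. The exponent follows from (9) and (11). ∎

## 5. Counterexamples: proof of Theorem C

The rule $\mathcal R_0$ builds a heavy-tailed reservoir of nearly inert components. Under $\mathcal R$, a single component of size 7 can activate this reservoir and create a giant. Such a component first appears by accident, with probability of order $1/n$ per step. Notation in this section is independent of Sections 2–4.

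### The rules

We use constants $h,K,B$, each sufficiently large in terms of the preceding ones. For $j\ge1$, a component is *active*, *dormant* or *awake* of *level* $j$ if its size is $3^j$, $2\cdot3^j$ or $2\cdot3^j+1$, respectively. The size and type of a vertex are those of its component.

The offered vertices are divided into the following blocks. All blocks act simultaneously, using the sizes at the start of the step.

- **Feed** (one block of 3 vertices). If all are isolated, join them.
- **Seed** (one block of 8). If all are isolated, join them.
- **Growth** ($2B$ blocks of 3). If all have the same active size, join all three.
- **Leak** ($B$ blocks of 3). If all have the same active size, join the first two.
- **Wake** ($B$ blocks of 3). If the first is awake of level $i$, the second is dormant of level $j$ with $|i-j|\le1$, and the third is isolated, join the last two.
- **Trigger** (one block of $K+1$). If the first has size 7, join all isolated vertices among the others.
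- **Compulsory** (one block with two halves of $h$ vertices). If the sizes are constant on each half, join the first two vertices of both halves into one component. Otherwise consider the four smallest vertices of the first half, breaking ties by position. If two of them have equal size, join the first such pair. If not, join the first pair among the smallest three whose sizes have equal parity.

This defines $\mathcal R$. The rule $\mathcal R_0$ ignores the wake and trigger blocks.

The compulsory block always acts. It also makes both rules merging, since it joins two components whenever its first half lies in one and its second half in the other.

Both rules are well behaved, with $G(S)=8S$. To see this, suppose that one huge component is offered together with distinct components of size at most $S$.

- A growth or leak block containing a huge vertex can only add edges inside the huge component.
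- A wake block containing a huge vertex does nothing, because its first two sizes must be different and have ratio less than 4.
- The compulsory block consults parities only when its four smallest sizes are distinct. In that case the smallest three are not huge.

All other decisions are plainly independent of the huge size.

A component is *hit* if it contains a vertex joined by the compulsory block. We repeatedly use the following property.

> $(*)$ If the compulsory block joins a vertex of size $k$, then all but at most three vertices in its half have size at least $k$.

### Conventions

Put

$$t_1=\tfrac1{100},\qquad p=\tfrac34,\qquad q=\tfrac23,\qquad\omega=K^{-3},\qquad L=\lfloor\tfrac1{20}\log_3n\rfloor.$$

Let $\sigma$ be the first time at which an awake component exists. With the same offered vertices, the two processes agree up to $\sigma$. *Mass* means number of vertices divided by $n$.

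Call a step *exceptional* if some component of size less than $3^{L+1}$ is offered twice. Whp there are at most $n^{0.6}$ exceptional steps up to time $t_1$. By the Azuma–Hoeffding inequality, whp the numbers of moves of each kind at levels $j\le L$ stay within $n^{0.6}$ of the sums of their conditional expectations.

Each step affects $O(3^L)$ vertices in components of size less than $3^{L+1}$. So both effects cause errors $O(n^{-1/4})$ in the mass balances below. We denote such errors by $\mathrm{err}$, and note that $\mathrm{err}=o(q^L)$.

### The reservoir

Let $Q_j$ be the mass in components of size at least $3^j$.

**Lemma 4.** *Whp, for $\mathcal R_0$ up to time $t_1$, and for $\mathcal R$ up to time $\min(t_1,\sigma+\omega)$,*

$$Q_1\le\tfrac14,\qquad Q_j\le\tfrac12p^j\quad(1\le j\le L). \tag{14}$$

*Proof.* The feed, seed and compulsory blocks use at most 15 isolated vertices per step. The trigger uses total mass at most $K\omega=K^{-2}$.

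Distinct dormant components of the same level are disjoint, even if they exist at different times. So at most $\sum_jQ_1n/(2\cdot3^j)=Q_1n/4$ dormant components have ever existed. Each uses at most one isolated vertex on waking, apart from exceptional steps and levels above $L$, which contribute $o(n)$. Thus

$$Q_1\le15t_1+K^{-2}+Q_1/4+o(1). \tag{15}$$

This gives $Q_2\le Q_1\le1/4$, which proves (14) for $j\le2$.

Let $x_j$ be the total mass of the active components of level $j$ created so far. Growth moves occur at twice the rate of leak moves, and use three components rather than two. So, up to $\mathrm{err}$, a fraction $p$ of the mass removed by these moves passes to level $j+1$.

Outside exceptional steps, the only other sources of active components are the feed and the trigger. The trigger creates sizes at most $K$, and $K^{-2}\le p^j/K$ when $3^j\le K$. Hence

$$x_j\le(4t_1+1/K)p^j+\mathrm{err}.$$

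For $j\ge3$, outside exceptional steps, mass crosses the threshold $3^j$ only through growth, trigger or compulsory moves. A compulsory move carries at most $4\cdot3^j$ vertices across, and to do so it must join a vertex of size at least $3^{j-2}$. By $(*)$,

$$Q_j\le(4t_1+2/K)p^j+4\cdot3^jh^3Q_{j-2}^{h-3}+\mathrm{err}.$$

For large $h$, the bound $Q_{j-2}\le p^{j-2}/2$ makes the middle term at most $p^j/4$, for every $j\ge3$. Induction completes the proof. ∎

While (14) holds, $(*)$ shows that a given component with size in $[3^j,3^{j+1})$, where $1\le j\le L$, is hit in the next step with probability at most

$$2h\cdot\frac{3^{j+1}}n\cdot h^3Q_j^{h-4}\le\frac1n. \tag{16}$$

**Lemma 5.** *Let $c_0=t_1/8$. Under $\mathcal R_0$, whp the dormant mass at each level $j\le L$ is at least $c_0q^j/5$ throughout $[t_1/4,t_1]$.*

*Proof.* Let $y_j(t)$ be the current active mass at level $j$. Let $o_j(t)$ be the mass removed from that level by growth and leak moves. Then

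$$o_j(t)=8B\,3^j\int_0^ty_j^3+\mathrm{err}.$$

By (16), the mass lost through hits is at most $t_1x_j+\mathrm{err}$. Hence $o_j\ge0.99x_j-y_j-\mathrm{err}$.

The feed ensures that $x_1(t_1/8)\ge c_0q$. Suppose that $x_j\ge c_0q^j$ at some time, and wait a further time

$$\Delta_j=\frac{1000}{Bc_0^2(3q^2)^j}.$$

If $y_j\ge c_0q^j/20$ throughout this period, the first formula gives $o_j\ge c_0q^j-\mathrm{err}$. Otherwise the second gives $o_j\ge0.94c_0q^j-\mathrm{err}$. In either case $o_j\ge0.93c_0q^j$. Therefore $x_{j+1}\ge p\,o_j-\mathrm{err}\ge c_0q^{j+1}$.

Since $3q^2>1$, we have $\sum_j\Delta_j\le t_1/8$ for large $B$. So $o_j\ge0.93c_0q^j$ for all $j\le L$ by time $t_1/4$. Up to $\mathrm{err}$, a quarter of this mass becomes dormant, and at most one per cent of that is lost through hits by time $t_1$. Finally, $0.99\cdot0.93/4>1/5$. ∎

Under $\mathcal R_0$, whp the susceptibility at time $t_1/4$ is at least $2\cdot3^Lc_0q^L/5$, which tends to infinity. On the other hand, whp

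$$L_1(t_1)\le\max(3^L,p^Ln)\le n^{1-\varepsilon} \tag{17}$$

for a small constant $\varepsilon>0$. So $t_b\le t_1/4<t_1\le t_c$. This proves part 1.

### The first awake component

Let $\mathcal E$ be the event that $t_1/4<\sigma\le t_1/2$ and that a component of size 7 exists at time $\sigma$.

**Lemma 6.** *Both $\mathbb P(\sigma>t_1)$ and $\mathbb P(\mathcal E)$ are bounded away from $0$ for large $n$.*

*Proof.* Consider a step that starts with no awake component. Suppose that no isolated vertex and no hit component is offered twice. Then every new component has size divisible by 2 or by 3, so it is not awake.

While (14) holds, $(*)$ bounds the probability that this supposition fails by

$$\frac{\ell^2}n+\frac{C_{h,\ell}}n\sum_{j=0}^{L-1}3^jQ_j^{h-5}+h^3Q_L^{h-3}\le\frac Cn,$$

provided that $h$ is large. Hence $\mathbb P(\sigma>t_1)\ge(1-C/n)^{t_1n}-o(1)$.

Before $\sigma$, the isolated mass is at least $1-15t_1$. So in each step, with probability at least $c/n$, the seed block consists of exactly seven distinct isolated vertices that appear in no other block. This creates a component of size 7. Since $\mathbb P(\sigma>t_1/4)$ is bounded away from $0$, so is $\mathbb P(\mathcal E)$. ∎

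### Amplification

**Lemma 7.** *There is an absolute constant $\beta>0$ with the following property. Conditionally on $\mathcal E$, with probability at least $1/2$ for large $n$, there are at least $\beta n$ components of size 7 at some time in $[\sigma,\sigma+\omega]$.*

*Proof.* By Lemma 6, events that hold whp still do so conditionally on $\mathcal E$. We stop the process if (14), or the property $(**)$ below, fails. This has probability $o(1)$.

Put $n_j=\lfloor c_0q^j3^{-j}n/50\rfloor$. By Lemma 5, whp we can mark $4n_j$ dormant components of each level $j\le L$ at time $\sigma$. Follow them through waking. By (16), whp at most $n_j$ of those at level $j$ are hit or involved in an exceptional step before time $\sigma+\omega$. Awake components change only when hit. So throughout the interval, for each $j\le L$:

> $(**)$ There are at least $n_j$ awake components of level $j$, or at least $2n_j$ dormant ones.

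Say that the *milestone* $(i,N)$ holds when there are at least $N$ awake components of level $i$. We pass successively through

$$(1,1),(2,1),\dots,(L,1),\ (L,2),(L,4),\dots,(L,n_L),\ (L-1,n_{L-1}),\dots,(1,n_1).$$

Consecutive milestones $(i,N)$ and $(j,N')$ satisfy $|i-j|\le1$ and $N'\le\min(5N,n_j)$. The constants in the rest of this proof are absolute.

When $(i,N)$ is reached, designate $N$ awake components of level $i$ as witnesses. Run until $(j,N')$ holds or more than half of the witnesses have been hit.

In a step of this stage, let $Z$ count the wake blocks that contain a surviving witness, a dormant component of level $j$ and an isolated vertex, with the last two offered nowhere else. Each such block creates a different awake component of level $j$.

Let $\pi$ be the probability that a given wake block has the three required types. By (14) and $(**)$,

$$c_1N3^iq^j/n\le\pi\le N3^{L+1}/n.$$

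Conditionally on the past, $\mathbb EZ=(1-o(1))B\pi$ and $\mathbb EZ(Z-1)\le(B\pi)^2$. Also $\min(Z,N)\ge Z-Z(Z-1)/N$ and $B\pi/N=o(1)$. Since $3q=2$, it follows that

$$\mathbb E\min(Z,N)\ge c_2BN2^i/n.$$

Record $\min(Z,N)$ of the new components at each step. Let $Y$ count the recorded components that have not since been hit. During the stage $Y<5N$, and at its end $Y\le6N$. By (16), the drift of $Y$ is at least

$$c_2BN2^i/n-5N/n\ge c_3BN2^i/n.$$

By optional stopping, the stage has expected duration $O(1/(B2^i))$ in time units.

Put $\Delta=(B2^i)^{-1/2}$. By Markov's inequality, the stage lasts longer than $\Delta$ with probability $O(\Delta)$. By (16) and Markov's inequality, more than half of the witnesses are hit within time $\Delta$ with probability $O(\Delta)$.

The sum of $\Delta$ over all stages is $O(B^{-1/2})+O(2^{-L/2}\log n)$. For large $B$, all milestones are therefore reached within time $\omega$ with probability at least $1/2$. The last milestone gives the result. ∎

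### Creation of the giant

Start at the time given by Lemma 7, and run $n/(10K)$ further steps. At most four components are hit per step. So for large $K$, at least $\beta n/2$ components of size 7 remain throughout.

The trigger uses additional isolated mass at most $1/10$. The count leading to (15) then shows that whp the isolated mass stays above $1/2$.

In each of these steps the trigger therefore joins at least $K/4$ isolated vertices with probability at least $\beta$. Whp we obtain a set $W$ of mass at least $\gamma=\beta/50$ that is a union of at most $4n/K$ components. Note that $\gamma$ does not depend on $K$ or $B$.

We finish with the argument of [1, Lemma 4], applied to the compulsory block alone. Let $\varepsilon_0=\gamma^{2h}/(4h^2)$. While $L_1\le\varepsilon_0n$, the $2h$ compulsory vertices lie in $W$ and in distinct components with probability at least $\gamma^{2h}/2$. Each such step reduces the number of components meeting $W$, so there can be at most $4n/K$ such steps. Hence whp $L_1>\varepsilon_0n$ within a further time $16/(K\gamma^{2h})$.

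Choose $K$ so large that

$$\omega+\frac1{10K}+\frac{16}{K\gamma^{2h}}\le\frac{t_1}4.$$

By Lemmas 6 and 7, $L_1(3t_1/4)>\varepsilon_0n$ with probability bounded away from $0$. By Lemma 6 and (17), also $L_1(t_1)\le n^{1-\varepsilon}$ with probability bounded away from $0$. After decreasing $\varepsilon$, this proves the first assertion of part 2 on the interval $[3t_1/4,t_1]$.

Every increasing function has a continuity point in this interval, so $\mathcal R$ is not globally convergent. For merging rules, local convergence implies global convergence [1, Theorem 3], so $\mathcal R$ is not locally convergent either. By Theorem RW, its system (1) has more than one solution. ∎

## References

1. O. Riordan and L. Warnke, *Achlioptas process phase transitions are continuous*, Ann. Appl. Probab. 22 (2012), 1450–1464.
2. O. Riordan and L. Warnke, *Achlioptas processes are not always self-averaging*, Phys. Rev. E 86 (2012), 011129.
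3. O. Riordan and L. Warnke, *The evolution of subcritical Achlioptas processes*, arXiv:1204.5068.
4. O. Riordan and L. Warnke, *Convergence of Achlioptas processes via differential equations with unique solutions*, arXiv:1111.6179.
5. O. Riordan and L. Warnke, *The phase transition in bounded-size Achlioptas processes*, arXiv:1704.08714.
6. J. Spencer and N. Wormald, *Birth control for giants*, Combinatorica 27 (2007), 587–628.
7. J. R. Norris, *Smoluchowski's coagulation equation: uniqueness, non-uniqueness and a hydrodynamic limit for the stochastic coalescent*, Ann. Appl. Probab. 9 (1999), 78–109.
8. R. Normand and L. Zambotti, *Uniqueness of post-gelation solutions of a class of coagulation equations*, arXiv:1002.0702.
9. L. Andreis, T. Iyer and E. Magnanini, *Convergence of cluster coagulation dynamics*, arXiv:2406.12401.
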